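\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sm}{\smallsmile}
\newcommand{\dn}{{\downarrow}}

\title{A Short Cochain Level Proof of the Mod 2 Adem Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brumfiel, Medina-Mardones and Morgan wrote the Adem relations among Steenrod's
cochain level Squares as coboundaries of explicit cochains. We give a short
proof of their relations, with a new closed formula for the bounding cochains.
The proof starts from the definition of the cup-$i$ products and rests on one
identity in a group ring of the dihedral group of order 8. It needs no
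classifying spaces, Eilenberg--Zilber maps, operads or Cartan formula. The same
formula gives the relations in their standard form in every degree, with
bounding cochains that commute with cochain suspension.
\end{abstract}

\section{Introduction}

Our aim is a simple derivation of explicit coboundary formulae for all the mod 2
Adem relations. Two ingredients suffice. One is a contraction $h$ of the complex
of natural operations on the chains of a simplex, given by a single sum. The
other is an identity $g_1\omega=\tau g_0$ among four elements of a group ring,
which is checked in three lines.

The first such formulae for all the relations are due to Brumfiel,
Medina-Mardones and Morgan \cite{BMM}, who needed them for simplicial models of
Postnikov towers. That application also led them to ask for formulae compatible
with suspension. The ones found here have this property.

Below we recall the setting, state the results, and compare the argument with
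earlier ones. The whole proof of the main theorem is in Sections 1 and 2, and it
relies on no outside result.

\subsection{Steenrod Operations}

\paragraph{0.1.1} Let $N^*(X)$ be the normalized $\FF_2$ cochains of a simplicial
set $X$, graded positively. Let $\sm_i$ be Steenrod's original products
\cite{St}, with $\sm_i=0$ for $i<0$. For a cocycle $\beta$ of degree $n$ put
\[
D_i\beta=\beta\sm_i\beta,\qquad Sq^j\beta=D_{n-i}\beta\big|_{i=j}=D_{n-j}\beta .
\]
Throughout, these symbols denote cocycles rather than cohomology classes.

\paragraph{0.1.2} Adem \cite{Ad} obtained his relations from the homology of the
groups $V_4\subset D_8\subset\Sigma_4$; see \cite{Lu} for a modern account. One
computes the map $H_*(BV_4)\to H_*(BD_8)$, which amounts to knowing the Squares
in real projective space, and then uses a symmetry of $V_4$ that is inner in
$\Sigma_4$. Bullett and Macdonald \cite{BuMa} expressed the outcome as the
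symmetry of a generating function. These arguments do not write down bounding
cochains.

Gonzalez-Diaz and Real \cite{GR} found such cochains for the relation
$Sq^2Sq^2+Sq^3Sq^1=0$. The paper \cite{BMM} treats all the relations by making
each step of Adem's argument explicit. Brumfiel and Morgan \cite{BM} later
developed a general method for building chain maps from contractions, and
deferred its application to the Adem relations to a sequel.

\subsection{Adem Relations}

\paragraph{0.2.1} We extend scalars to the field $\FF_2(\lambda)$. A bar denotes
the substitution $\lambda\mapsto\lambda^{-1}$, and $[\lambda^j]$ takes the
coefficient of $\lambda^j$ in the Laurent expansion at $0$. In $\Sigma_4$ let
\[
a=(13)(24),\qquad b=(12),\qquad c=(34),\qquad \sigma=(23),
\]
and in the group ring let
\begin{equation}\label{tau}
\tau=\lambda^{-1}(1+a)+\lambda(1+bc),\qquad
g_t=\begin{cases}1+\lambda(1+b),& t\text{ even},\\
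1+\lambda(1+c),& t\text{ odd}.\end{cases}
\end{equation}

We work with the chains of a simplex, including its empty face $1$. Let
$\Delta_i$, $i\ge0$, be the coproduct dual to $\sm_i$. Put
$\Delta_{-1}(x)=x\otimes1$, and $\Delta_i=0$ for $i<-1$. If $f$ is an operation
from faces to tensors of faces, $hf$ cuts a face at a vertex in all possible
ways, applies $f$ to the back part, and joins the front part to the first tensor
factor. Precise definitions are in Section 1. For an integer $k$ and a cocycle
$\alpha$, define the finite sums
\begin{align}
\Phi_k&=\sum_{r+i+j=k}\lambda^{-r}(1+\lambda)^{i+j}\,
   (\Delta_i\otimes\Delta_j)\Delta_r,\label{Phi}\\
H_k&=\sum_{t\ge0}(h\tau)^t\,h\big(g_t\Phi_{k-t}
   +\sigma\,\bar g_t\bar\Phi_{k-t}\big),\label{H}\\
M_k(\alpha)&=\sum_{\substack{r+i+j=k\\ i<j}}\lambda^{-r}(1+\lambda)^{i+j}\,
   D_i\alpha\sm_{r+1}D_j\alpha,\label{M}\\
Y_k(\alpha)&=H_k(\alpha)+M_k(\alpha)+\overline{M_k(\alpha)}.\label{Y}
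\end{align}
Here $H_k(\alpha)$ is the cochain obtained by evaluating $\alpha^{\otimes4}$ on
the output of $H_k$.

\begin{thm}\label{main}
For every cocycle $\alpha\in N^n(X)$ and all $p,q\ge0$,
\begin{multline*}
\sum_\ell\binom{q-\ell}{q-2\ell}Sq^{2n-p-\ell}Sq^{n-q+\ell}\alpha
+\sum_\ell\binom{p-\ell}{p-2\ell}Sq^{2n-q-\ell}Sq^{n-p+\ell}\alpha\\
= d\big([\lambda^{p-q}]\,Y_{p+q}(\alpha)\big).
\end{multline*}
The two sums run over the integers $0\le\ell\le q/2$ and $0\le\ell\le p/2$
respectively.
\end{thm}

The left side is exactly that of the main theorem of \cite[\S0.2.5]{BMM}. As
there, the bounding cochain is explicit, natural in $X$, and given by a formula
independent of $n$. We do not claim that it is the same cochain as theirs; the
two differ by a cocycle.

\paragraph{0.2.2} Here is the plan of the proof. The Leibniz rule gives
$\partial\Phi_k=\omega\Phi_{k-1}$ for a certain element $\omega$ of the group
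ring. Multiplication by the $g_t$ turns $\omega$ into $\tau$, and $\tau$ is
unchanged if we both invert $\lambda$ and conjugate by $\sigma$. Hence the two
terms in the parentheses of \eqref{H} solve the same equation, and the
contraction $h$ supplies a homotopy between them. After evaluation on
$\alpha^{\otimes4}$ all permutations disappear. What remains says that
$\Phi_k(\alpha)$ is symmetric under $\lambda\mapsto\lambda^{-1}$, up to an
explicit coboundary.

The group ring identity replaces the central computation of \cite{BMM}, which
finds all $\sm_i$ products in $B\Sigma_2$ and $E\Sigma_2$ by counting partitions
and builds from them a map $N_*(EV_4)\to N_*(ED_8)$. One homotopy replaces the
three used there. It is constructed directly on simplices, so the Barratt--Eccles
and Surj operads and table reduction are not needed. The binomial coefficients
come from expanding $(1+\lambda^2)^j$.

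\paragraph{0.2.3} Other coefficients of $Y_k$ give the familiar form of the
relations. Let $s$ be cochain suspension, with the cone point as last vertex. Put
$\eta=\lambda+\lambda^{-1}$, and for a cocycle $\alpha$ of degree $n$ put
\[
y_{A,B}(\alpha)=[\lambda^{A-2B+1}]\ \eta^{B-n-1}\,Y_{3n-A-B}(\alpha).
\]

\begin{thm}\label{standard}
For $0<A<2B$ and every cocycle $\alpha$,
\[
Sq^ASq^B\alpha+\sum_{0\le i\le A/2}\binom{B-1-i}{A-2i}Sq^{A+B-i}Sq^i\alpha
=d\,y_{A,B}(\alpha).
\]
Moreover $y_{A,B}(s\alpha)=s\,y_{A,B}(\alpha)$.
\end{thm}

The second assertion provides formulae of the kind asked for in
\cite[\S5.3.2]{BMM}. This theorem is proved in the appendix.

\paragraph{0.2.4} Several ideas below are borrowed. The use of $\sigma$ is
Adem's, and cancelling the terms with $i\ne j$ by a higher cup product is done as
in \cite{BMM}. Operations built from joins and the empty face appear in
\cite{AJ}, and the description of the $\Delta_i$ by the join and the
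Alexander--Whitney map is in \cite{Me1,Me2}. Our $h$ is a form of the operator
that prepends a letter to a sequence, as in \cite{MS}. Solving equations
recursively with a contraction is classical; see \cite{BM,GR}. The generating
function is that of \cite{BuMa} in other variables, and the coefficient
extraction in Subsection 4.1 is their residue argument. What we believe to be new
is the identity of Lemma \ref{ring}, its use with the weights in \eqref{Phi}, and
the resulting formulae.

\subsection{Operads}

\paragraph{0.3.1} The formulae of \cite{BMM} are sums of Surj operations, and
they apply to every algebra over the Barratt--Eccles operad. Section 3 shows that
our method has both features. It also recovers the intermediate theorem of
\cite[\S0.2.3]{BMM}, again with a new bounding cochain.

\section{Simplices and Cup$_i$ Products}

This section constructs the contraction $h$, derives Steenrod's coboundary
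formula from it, and explains how operations act on cochains.

\subsection{Natural Operations}

\paragraph{1.1.1} For $m\ge-1$ let
$\Lambda_m=\FF_2[v_0,\dots,v_m]/(v_0^2,\dots,v_m^2)$, with the derivation
$\partial v_i=1$. Its monomials are the faces of the $m$-simplex, including the
empty face $1$. Thus $\Lambda_m$ is the augmented normalized chain complex, and
multiplication is the join. Order preserving maps of vertex sets induce maps of
differential algebras.

An \emph{operation} with $\rho$ outputs and weight $w$ is a family of linear maps
$f\colon\Lambda_m\to\Lambda_m^{\otimes\rho}$, $m\ge-1$, that commute with these
induced maps and raise polynomial degree by $w$. Finite sums of operations form a
complex $\cO(\rho)$, with $\partial f=\partial\circ f+f\circ\partial$. The group
$\Sigma_\rho$ acts on it by permuting the outputs.

Since $\Lambda_{-1}=\FF_2$, the value $f(1)$ is a scalar, which we call
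$\epsilon(f)$. It is unaffected by permutations, and is zero if $f$ has non-zero
weight. We write $e$ for the operation $x\mapsto x\otimes1\otimes\dots\otimes1$.
It is a map of differential algebras.

\paragraph{1.1.2} For a face $x=v_{i_0}\cdots v_{i_l}$ with $i_0<\dots<i_l$,
write $x[\mu,\nu]=v_{i_\mu}\cdots v_{i_\nu}$. The Alexander--Whitney map is
\[
AW(x)=\sum_{\nu=0}^l x[0,\nu]\otimes x[\nu,l],\qquad AW(1)=0 .
\]
It is an operation, because identifying two adjacent vertices of $x$ kills every
term. In $\partial\,AW(x)$, the terms that delete a vertex other than the cut
vertex add up to $AW(\partial x)$. Those that delete the cut vertex telescope.
Hence
\begin{equation}\label{AW}
(\partial\circ AW+AW\circ\partial)(x)=1\otimes x+x\otimes1 .
\end{equation}
This also holds for $x=1$, where both sides vanish.

\subsection{The Contraction}

\paragraph{1.2.1} For $f\in\cO(\rho)$ define
\[
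(hf)(x)=\sum_{\nu=0}^l e\big(x[0,\nu]\big)\cdot f\big(x[\nu,l]\big),
\qquad (hf)(1)=0,
\]
using the product of $\Lambda_m^{\otimes\rho}$.

\begin{lem}\label{contr}
We have $\partial hf+h\partial f=f+\epsilon(f)\,e$. Also $he=0$ and $h^2=0$.
\end{lem}

\begin{proof}
The operation $hf$ is the composite of $AW$, then $e\otimes f$, then
multiplication. Both $e$ and multiplication are chain maps. So by \eqref{AW},
$\partial hf+h\partial f$ sends $x$ to $e(1)f(x)+e(x)f(1)$. In every term of $he$
or $hhf$, the first cut vertex occurs twice in the first tensor factor, so the
term is zero.
\end{proof}

\paragraph{1.2.2} Let $T$ generate $\Sigma_2$. In $\cO(2)$ put $\Delta_{-1}=e$,
put $\Delta_i=hT\Delta_{i-1}$ for $i\ge0$, and put $\Delta_i=0$ for $i<-1$. Then
$\Delta_i$ has weight $i+1$. For $i\ge0$ the recursion unwinds to
\begin{equation}\label{Steenrod}
\Delta_i(x)=\sum_{0\le\nu_0<\dots<\nu_i\le l}
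\big(x[0,\nu_0]\,x[\nu_1,\nu_2]\cdots\big)\otimes
\big(x[\nu_0,\nu_1]\,x[\nu_2,\nu_3]\cdots\big),
\end{equation}
where the $i+2$ intervals go alternately to the two factors. Terms with two equal
cuts drop out, since they repeat a vertex within one factor. This is Steenrod's
definition \cite{St}, in the form used in \cite[\S2.2.2]{BMM}.

\begin{lem}\label{cup}
For all integers $i$ we have $\partial\Delta_i=(1+T)\Delta_{i-1}$.
\end{lem}

\begin{proof}
For $i<0$ both sides vanish. For $i=0$ this is \eqref{AW}. For $i>0$, Lemma
\ref{contr} and induction give
\[
\partial\Delta_i=T\Delta_{i-1}+h(T+1)\Delta_{i-2}
=T\Delta_{i-1}+\Delta_{i-1}+h\Delta_{i-2},
\]
and $h\Delta_{i-2}=0$ because $he=0$ and $h^2=0$.
\end{proof}

\subsection{Action on Cochains}

\paragraph{1.3.1} An $m$-simplex $u$ of $X$ pulls a cochain $\beta$ back to a
linear form $u^*\beta$ on $\Lambda_m$, which we take to vanish on $1$. Then
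$u^*d\beta=u^*\beta\circ\partial$. For $f\in\cO(\rho)$ define
\[
f(\beta_1,\dots,\beta_\rho)(u)=
\big\langle u^*\beta_1\otimes\dots\otimes u^*\beta_\rho,\ f(v_0\cdots v_m)\big\rangle .
\]
By naturality of $f$ this is a normalized cochain, and its pullback along $u$ is
$(u^*\beta_1\otimes\dots\otimes u^*\beta_\rho)\circ f$. Consequently, if the
$\beta_i$ are cocycles,
\begin{equation}\label{eval}
d\big(f(\beta_1,\dots,\beta_\rho)\big)=(\partial f)(\beta_1,\dots,\beta_\rho).
\end{equation}
We abbreviate $f(\alpha,\dots,\alpha)$ to $f(\alpha)$. Clearly
$(\pi f)(\alpha)=f(\alpha)$ for every permutation $\pi$.

\paragraph{1.3.2} We have $\Delta_i(\beta,\gamma)=\beta\sm_i\gamma$ for all $i$.
This includes $i=-1$, since cochains vanish on the empty face. The pullback
formula above then gives
\begin{equation}\label{iter}
\big((\Delta_i\otimes\Delta_j)\Delta_r\big)(\alpha)=D_i\alpha\sm_rD_j\alpha .
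\end{equation}
For cocycles $\beta,\gamma$, Lemma \ref{cup} and \eqref{eval} give
\begin{equation}\label{comm}
d(\beta\sm_{r+1}\gamma)=\beta\sm_r\gamma+\gamma\sm_r\beta .
\end{equation}
In particular each $D_i\alpha$ is a cocycle when $\alpha$ is.

\section{The Operations Phi and H}

We now prove Theorem \ref{main}. Scalars are extended to $\FF_2(\lambda)$. The
bar acts on scalars only, so it commutes with $\partial$, $h$, $\epsilon$,
permutations and evaluation on $\alpha$.

\subsection{An Identity in the Dihedral Group Ring}

\paragraph{2.1.1} The involutions $a,b,c$ satisfy $bc=cb$ and $ab=ca$, and they
generate a dihedral group of order 8. Along with the elements $\tau$ and $g_t$ of
\eqref{tau}, consider
\[
\omega=\lambda^{-1}(1+a)+(1+\lambda)(b+c).
\]

\begin{lem}\label{ring}
We have $\tau^2=0$, $\ \sigma\bar\tau=\tau\sigma$, and
$g_t\,\omega=\tau\,g_{t+1}$ for all $t$.
\end{lem}

\begin{proof}
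The first two statements hold because $a$ and $bc$ are commuting involutions that
are exchanged by conjugation by $\sigma$. For the third, note that $ag_0=g_1a$.
We have
\begin{align*}
g_1(1+a)+(1+a)g_0&=\lambda(b+c),\\
g_1(b+c)&=(1+\lambda)(b+c)+\lambda(1+bc),\\
(1+bc)g_0&=\lambda(b+c)+(1+\lambda)(1+bc).
\end{align*}
Multiply these equations by $\lambda^{-1}$, $1+\lambda$ and $\lambda$
respectively, and add. The left side is $g_1\omega+\tau g_0$. On the right, $b+c$
has coefficient $1+(1+\lambda)^2+\lambda^2=0$, and $1+bc$ has coefficient
$2\lambda(1+\lambda)=0$. Thus $g_1\omega=\tau g_0$. Conjugation by $a$ fixes
$\omega$ and $\tau$ and exchanges $g_0$ and $g_1$, so also
$g_0\omega=\tau g_1$.
\end{proof}

\subsection{The Operation Phi}

\paragraph{2.2.1} The operation $\Phi_k$ of \eqref{Phi} has weight $k+3$. It
vanishes for $k<-3$, and $\Phi_{-3}=e/(\lambda+\lambda^{-1})$. Hence the scalar
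$\epsilon(\Phi_k)$ is fixed by the bar for every $k$.

\begin{lem}\label{dPhi}
For all $k$ we have $\partial\Phi_k=\omega\,\Phi_{k-1}$.
\end{lem}

\begin{proof}
Write $C_{r,i,j}=(\Delta_i\otimes\Delta_j)\Delta_r$. Since
$(\Delta_i\otimes\Delta_j)T=a(\Delta_j\otimes\Delta_i)$, Lemma \ref{cup} and the
Leibniz rule give
\[
\partial C_{r,i,j}=C_{r-1,i,j}+a\,C_{r-1,j,i}+(1+b)\,C_{r,i-1,j}+(1+c)\,C_{r,i,j-1}.
\]
Sum with the coefficients $\lambda^{-r}(1+\lambda)^{i+j}$, which are symmetric in
$i$ and $j$. The first two terms contribute $\lambda^{-1}(1+a)\Phi_{k-1}$, and
the last two contribute $(1+\lambda)(b+c)\Phi_{k-1}$.
\end{proof}

\subsection{The Homotopy}

\paragraph{2.3.1} The contraction enters through the following lemma.

\begin{lem}\label{solve}
Let $G_0,G_1,\dots$ be operations with four outputs, zero for large $t$, such
that $\partial G_t=\tau G_{t+1}$ and $\epsilon(G_t)=0$. Put
$H=\sum_{t\ge0}(h\tau)^thG_t$. Then $d\,H(\alpha)=G_0(\alpha)$ for every cocycle
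$\alpha$.
\end{lem}

\begin{proof}
Put $P_t=\sum_{j\ge0}(h\tau)^jhG_{t+j}$ and $Z_t=G_t+\tau P_{t+1}$, so that
$P_t=hZ_t$ and $H=P_0$. We show that $\partial P_t=Z_t$ by descending induction.
Both sides vanish for large $t$. If the claim holds for $t+1$, then
\[
\partial Z_t=\tau G_{t+1}+\tau(G_{t+1}+\tau P_{t+2})=0 .
\]
Also $\epsilon(Z_t)=0$, because the coefficients of $\tau$ add up to zero. Lemma
\ref{contr} now gives $\partial hZ_t=Z_t$, which completes the induction.

Thus $\partial H=G_0+\tau P_1$. Evaluate on $\alpha$ using \eqref{eval}. The last
term disappears, again because the coefficients of $\tau$ add up to zero.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\paragraph{2.4.1} Fix $k$, and put
\[
F_t=g_t\Phi_{k-t},\qquad G_t=F_t+\sigma\bar F_t .
\]
Lemmas \ref{dPhi} and \ref{ring} give
\[
\partial F_t=g_t\,\omega\,\Phi_{k-t-1}=\tau F_{t+1},\qquad
\partial(\sigma\bar F_t)=\sigma\bar\tau\bar F_{t+1}=\tau\,\sigma\bar F_{t+1}.
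\]
Hence $\partial G_t=\tau G_{t+1}$. The coefficients of $g_t$ add up to $1$. So
$\epsilon(G_t)=\epsilon(\Phi_{k-t})+\epsilon(\bar\Phi_{k-t})=0$ by \S2.2.1, and
$G_0(\alpha)=\Phi_k(\alpha)+\bar\Phi_k(\alpha)$. Lemma \ref{solve} yields
\begin{equation}\label{dH}
d\,H_k(\alpha)=\Phi_k(\alpha)+\overline{\Phi_k(\alpha)} .
\end{equation}

\paragraph{2.4.2} Expand $\Phi_k(\alpha)$ by \eqref{iter}. By \eqref{comm}, the
terms with $i\ne j$ add up to $dM_k(\alpha)$. The terms with $i=j$ add up to
\begin{equation}\label{R}
R_k=\sum_{r+2j=k}\lambda^{-r}(1+\lambda^2)^j\,D_rD_j\alpha .
\end{equation}
So \eqref{dH} becomes
\begin{equation}\label{dY}
d\,Y_k(\alpha)=R_k+\bar R_k .
\end{equation}
Take $k=p+q$ and apply $[\lambda^{p-q}]$, which commutes with $d$. The term
$\binom j\ell\lambda^{2\ell}$ of $(1+\lambda^2)^j$ contributes to
$[\lambda^{p-q}]R_k$ exactly when $r=q-p+2\ell$, that is, when $j=p-\ell$.
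Therefore
\[
[\lambda^{p-q}]R_k=\sum_\ell\binom{p-\ell}{\ell}D_{q-p+2\ell}D_{p-\ell}\alpha
=\sum_\ell\binom{p-\ell}{p-2\ell}Sq^{2n-q-\ell}Sq^{n-p+\ell}\alpha .
\]
Since $R_k$ is a Laurent polynomial,
$[\lambda^{p-q}]\bar R_k=[\lambda^{q-p}]R_k$, and this is the same sum with $p$
and $q$ exchanged. Theorem \ref{main} is proved. \qed

\section{Operads}

This section translates the result into the language of \cite{BMM}. For the
definitions of the two operads involved, see \cite{BF,MS}.

\subsection{Surj Operations}

\paragraph{3.1.1} A sequence $w=(w_0,\dots,w_j)$ in $\{1,2,3,4\}$ defines an
operation $\langle w\rangle$. It cuts a face in all possible ways into $j+1$
consecutive intervals that share their endpoints, and multiplies the interval
numbered $\nu$ into tensor factor $w_\nu$. On cochains this is the Surj operation
of $w$ if $w$ is onto, and zero otherwise. Directly from the definitions,
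\[
h\langle w\rangle=\langle1,w_0,\dots,w_j\rangle,\qquad
\pi\langle w\rangle=\langle\pi w_0,\dots,\pi w_j\rangle .
\]
Composites of Surj operations are sums of Surj operations \cite{BF,MS}, and
$\Delta_{-1}$ only inserts an empty factor. So each $\Phi_k$ is a combination of
operations $\langle w\rangle$, and \eqref{H} just relabels sequences and prepends
1's. It follows that the cochain in Theorem \ref{main} is a sum of Surj
operations on $\alpha^{\otimes4}$, indexed by sequences that depend only on $p$
and $q$.

\subsection{Barratt--Eccles Algebras}

\paragraph{3.2.1} Replace $\cO(\rho)$ by $\cE(\rho)=N_*(E\Sigma_\rho)$. Let $e$
be the identity vertex, let $\epsilon$ be the augmentation, and let
$h(\pi_0,\dots,\pi_j)=(1,\pi_0,\dots,\pi_j)$. Then
$\partial hf+h\partial f=f+\epsilon(f)e$, as before. Replace $\Delta_i$ by the
$i$-simplex $\tilde x_i=(1,T,1,\dots)$ for $i\ge0$, and by $0$ for $i<0$. Read
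$(\Delta_i\otimes\Delta_j)\Delta_r$ as the operad composite of $\tilde x_r$ with
$\tilde x_i$ and $\tilde x_j$.

Lemma \ref{cup} is now the boundary formula for $\tilde x_i$. Lemma \ref{dPhi}
holds with the same proof, since operad composition is an equivariant chain map.
The lowest non-zero $\Phi_k$ is $\Phi_0=e$, so $\epsilon(\Phi_k)$ is still fixed
by the bar. In any $\cE$-algebra, \eqref{eval}, \eqref{iter} and the equation
$(\pi f)(\alpha)=f(\alpha)$ follow from the axioms. Subsections 2.3 and 2.4 use
nothing else. Hence Theorem \ref{main} holds in every $\cE$-algebra, with the
formulae \eqref{Phi}--\eqref{Y} read in this way.

\paragraph{3.2.2} Let $\tilde x_q\times\tilde x_p\in\cE(4)$ be the
Eilenberg--Zilber product for the subgroup
$\langle a\rangle\times\langle bc\rangle$. The chains
$E_k=\sum_{p+q=k}\lambda^{p-q}\,\tilde x_q\times\tilde x_p$ satisfy
$\partial E_k=\tau E_{k-1}$ and $E_0=e$. So Lemma \ref{solve} applies to
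$G_t=g_t\Phi_{k-t}+E_{k-t}$. With $k=p+q$ and the resulting $H$, the calculation
of \S2.4.2 gives
\[
(\tilde x_q\times\tilde x_p)(\alpha)
+\sum_\ell\binom{p-\ell}{p-2\ell}Sq^{2n-q-\ell}Sq^{n-p+\ell}\alpha
=d\,[\lambda^{p-q}]\big(H(\alpha)+M_k(\alpha)\big).
\]
This is the relation of \cite[\S0.2.3]{BMM}.

\section{Appendix: The Standard Relations and Suspension}

The two subsections below prove the two assertions of Theorem \ref{standard}. We
are again working in $\cO(4)$, and $\eta=\lambda+\lambda^{-1}$.

\subsection{The Standard Form}

\paragraph{4.1.1} Let $k=3n-A-B$. Substituting $j=n-i$ in \eqref{R} gives
\[
R_k=\sum_i\lambda^{A+B-3i}\,\eta^{n-i}\,Sq^{A+B-i}Sq^i\alpha .
\]
Only $i\ge0$ contributes. Indeed, each factor in \eqref{Steenrod} contains all
the cut vertices, so $D_j\alpha=0$ for $j>n$. For any integers $\mu$ and $\nu$ we
have $[\lambda^{2\nu-\mu}]\eta^\mu=\binom\mu\nu$, where $\binom\mu\nu=0$ if
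$\nu<0$.

Multiply \eqref{dY} by $\eta^{B-n-1}$, apply $[\lambda^{A-2B+1}]$, and write
$\mu=B-1-i$. The coefficient of $Sq^{A+B-i}Sq^i\alpha$ coming from $\bar R_k$ is
\[
[\lambda^{2(A-2i)-\mu}]\,\eta^\mu=\binom{B-1-i}{A-2i}.
\]
The coefficient coming from $R_k$ is
\[
[\lambda^{-3\mu-2}]\,\eta^\mu=\binom{\mu}{-\mu-1}.
\]
This is zero for $i<B$. For $i=B+\nu$ with $\nu\ge0$ it is
$\binom{-\nu-1}{\nu}=\pm\binom{2\nu}{\nu}$, which is odd only when $\nu=0$. Thus
$R_k$ contributes exactly $Sq^ASq^B\alpha$, and the first assertion follows.

\subsection{Suspension}

\paragraph{4.2.1} Form the cone on $X$ with the cone point last, and collapse
$X$. The suspension $s\beta$ takes the value $\beta(u)$ on the cone over $u$, and
vanishes on the other non-degenerate simplices.

For an operation $f$ and $x\in\Lambda_m$, let $f^\dn(x)$ be the coefficient of
$v\otimes\dots\otimes v$ in $f(xv)$, where $v=v_{m+1}$. Then $f^\dn$ is an
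operation, $\dn$ commutes with permutations, and
\[
f(s\beta_1,\dots,s\beta_\rho)=s\big(f^\dn(\beta_1,\dots,\beta_\rho)\big).
\]
A term of \eqref{Steenrod} has $v$ in both factors exactly when its last cut is
at $v$. So $\Delta_i^\dn=\Delta_{i-1}$, which is the suspension formula recalled
in \cite[\S2.1.4]{BMM}. In the same way $\dn$ lowers each of the three indices of
$(\Delta_i\otimes\Delta_j)\Delta_r$ by one. Since
$\lambda^{-1}(1+\lambda)^2=\eta$, we get
\begin{equation}\label{down}
\Phi_k^\dn=\eta\,\Phi_{k-3},\qquad M_k(s\alpha)=\eta\,sM_{k-3}(\alpha).
\end{equation}

\paragraph{4.2.2} For $S\subset\{1,2,3,4\}$, let $[S]$ be the tensor with $v$ in
the positions $S$ and $1$ elsewhere. Let $\kappa(f)$ be the coefficient of
$[234]$ in $f(v)$. It is zero unless $f$ has weight 2. Separating the last cut in
the definition of $(hf)(xv)$ gives
\begin{equation}\label{hdown}
(hf)^\dn=h(f^\dn)+\kappa(f)\,e .
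\end{equation}

\begin{lem}\label{Hdown}
For all $k$ we have $H_k^\dn=\eta\,H_{k-3}$.
\end{lem}

\begin{proof}
Take $G_t$ as in \S2.4.1, and $P_t=hZ_t$ as in the proof of Lemma \ref{solve}. By
\eqref{down}, \eqref{hdown} and descending induction on $t$, it suffices to show
that $\kappa(Z_t)=0$ for all $t\ge0$. The weight of $Z_t$ is $k-t+3$, so only
$t=k+1$ needs attention. Since $\sigma$ commutes with $h$ and
$\sigma\bar\tau=\tau\sigma$, we have $Z_{k+1}=W+\sigma\bar W$, where
\[
W=g_{k+1}\Phi_{-1}+\tau hV,\qquad V=g_{k+2}\Phi_{-2}+\tau h\,g_{k+3}\Phi_{-3}.
\]
As $\sigma$ fixes $[234]$, it is enough to show that $\kappa(W)$ is fixed by the
bar. On values at $v$, the operator $h$ is multiplication by $[1]$. Also
\begin{gather*}
\eta\Phi_{-3}(v)=[1],\qquad
\eta\Phi_{-2}(v)=(1+\lambda)[12]+\lambda^{-1}[13],\\
\eta\Phi_{-1}(v)=(1+\lambda^{-1})\big([123]+[134]\big).
\end{gather*}

Suppose $k$ is even. Then $(hg_{k+3}\Phi_{-3})(v)=0$ and $\eta\,(hV)(v)=[123]$.
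Neither $\tau[123]$ nor $g_{k+1}\Phi_{-1}(v)$ involves $[234]$. So
$\kappa(W)=0$.

Suppose $k$ is odd. Then $\eta\,(hg_{k+3}\Phi_{-3})(v)=\lambda[12]$, and $\tau$
sends this to $[12]+[34]$. Since $(hg_{k+2}\Phi_{-2})(v)=0$, we get
$\eta\,(hV)(v)=[134]$. The coefficient of $[234]$ is $\lambda$ in $\tau[134]$,
and $1+\lambda$ in $\eta\,g_{k+1}\Phi_{-1}(v)$. So $\kappa(W)=\eta^{-1}$.

In both cases $\kappa(W)$ is fixed by the bar.
\end{proof}

\paragraph{4.2.3} Lemma \ref{Hdown} and \eqref{down} give
$Y_{k+3}(s\alpha)=\eta\,sY_k(\alpha)$. With $k=3n-A-B$ we conclude that
\[
y_{A,B}(s\alpha)=[\lambda^{A-2B+1}]\ \eta^{B-n-2}\,Y_{k+3}(s\alpha)
=s\,y_{A,B}(\alpha).
\]
This finishes the proof of Theorem \ref{standard}. \qed

\begin{thebibliography}{99}

\bibitem{AJ} M. Adamaszek and J. D. S. Jones, The symmetric join operad,
\emph{Homology Homotopy Appl.} 15 (2013), 245--265.

\bibitem{Ad} J. Adem, The iteration of the Steenrod squares in algebraic
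topology, \emph{Proc. Nat. Acad. Sci. U.S.A.} 38 (1952), 720--726.

\bibitem{BF} C. Berger and B. Fresse, Combinatorial operad actions on cochains,
\emph{Math. Proc. Cambridge Philos. Soc.} 137 (2004), 135--174.

\bibitem{BMM} G. Brumfiel, A. Medina-Mardones and J. Morgan, A cochain level
proof of Adem relations in the mod 2 Steenrod algebra, \emph{J. Homotopy Relat.
Struct.} 16 (2021), 517--562; arXiv:2006.09354.

\bibitem{BM} G. Brumfiel and J. Morgan, Explicit acyclic models and (co)chain
operations, arXiv:2310.03729.

\bibitem{BuMa} S. R. Bullett and I. G. Macdonald, On the Adem relations,
\emph{Topology} 21 (1982), 329--332.

\bibitem{GR} R. Gonzalez-Diaz and P. Real, Computing Adem cohomology operations,
arXiv:1112.2494.

\bibitem{Lu} J. Lurie, \emph{The Sullivan Conjecture}, notes for MIT course
18.917 (2007), Lectures 4 and 5.

\bibitem{MS} J. E. McClure and J. H. Smith, Multivariable cochain operations and
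little $n$-cubes, \emph{J. Amer. Math. Soc.} 16 (2003), 681--704.

\bibitem{Me1} A. M. Medina-Mardones, A finitely presented $E_\infty$-prop I:
algebraic context, arXiv:1808.00854.

\bibitem{Me2} A. M. Medina-Mardones, An axiomatic characterization of Steenrod's
cup-$i$ products, arXiv:1810.06505.

\bibitem{St} N. E. Steenrod, Products of cocycles and extensions of mappings,
\emph{Ann. of Math.} 48 (1947), 290--320.

\end{thebibliography}

\end{document}
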